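\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Ks}{\KK^{\mathrm{s}}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ind}{\operatorname{ind}}
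\newcommand{\Nm}{\operatorname{N}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\def\ge{\geqslant}
\def\le{\leqslant}

\title{Del Pezzo surfaces without points in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, we find the optimal bounds for the Jordan constants of
automorphism groups and birational automorphism groups of del Pezzo surfaces
without points over fields of characteristic~$p$, perfect or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface that has no points over its field of definition tends to have few
finite groups of symmetries, and these groups tend to be nearly abelian.
The second tendency can be measured as follows.

\begin{definition}[{see \cite[Definition~2.1]{Popov}}]
The \emph{Jordan constant} $J(G)$ of a group $G$ is the supremum, over finite
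subgroups $H\subset G$, of the least index of a normal abelian subgroup of~$H$.
The group $G$ is \emph{Jordan} if $J(G)$ is finite.
\end{definition}

A del Pezzo surface without points has degree $2$, $3$, $4$, $6$, $8$, or $9$.
In characteristic zero, the odd degrees were treated by Shramov, and the even
ones by Shramov and Vikulova.

\begin{theorem}[{\cite{Shramov-SB}, \cite{Shramov-Cubics}, \cite[Theorem~1.7]{SV}}]
\label{theorem:SV}
Let $S$ be a del Pezzo surface without points over a field of characteristic zero.
If its degree is $2$, $3$, $4$, $6$, $8$, or~$9$, then $J(\Aut(S))$ is at most
$168$, $1$, $2$, $4$, $7200$, or $3$, respectively. These bounds are sharp.
\end{theorem}

Recently Shramov, Trepalin, and Vikulova obtained a counterpart of this result
for the group $\Bir(S)$ of birational automorphisms.

\begin{theorem}[{\cite[Theorems~1.4 and~1.8]{STV}}]
\label{theorem:STV}
Let $S$ be a del Pezzo surface of Picard rank $1$ without points over a field of
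characteristic zero. If its degree is $2$, $3$, $4$, $6$, $8$, or $9$, then
$J(\Bir(S))$ is at most $168$, $1$, $2$, $3$, $120$, or $3$, respectively.
These bounds are sharp.
\end{theorem}

In characteristic $p$ one cannot get any bound by passing to the algebraic closure,
since already $\PGL_2(\bar{\FF}_p)$ is not Jordan; for the plane Cremona group
only a weaker property survives, see~\cite{CS}.
Surfaces without points over fields containing all roots of unity were considered
in~\cite{SVol}, and finite groups acting on Severi--Brauer surfaces in positive
characteristic were studied by Sonina~\mbox{\cite{Sonina1,Sonina2}}.

In this paper we remove the assumption on the characteristic from both theorems,
and in positive characteristic we also remove the assumption on the Picard rank
from the second one. We find the best constants for each $p$ separately.
Set
$$
a(p)=\begin{cases}
168 & \text{if $p=11$ or $p=23$},\\
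6 & \text{for other $p\equiv 5 \bmod 6$},\\
2 & \text{otherwise},
\end{cases}
\qquad
b(p)=\begin{cases}
24 & \text{if $p\equiv 3\bmod 4$},\\
4 & \text{if $p\equiv 1\bmod 12$},\\
6 & \text{otherwise},
\end{cases}
$$
and let $c(p)=6$ if $p\equiv 5\bmod 6$, and $c(p)=4$ otherwise.

\begin{theorem}\label{theorem:main}
Let $S$ be a del Pezzo surface of degree $d$ over a field $\KK$ of
characteristic~\mbox{$p>0$}, and assume that $S(\KK)=\varnothing$.
\begin{itemize}
\item[(i)] If $d=2$, then $J(\Aut(S))\le a(p)$.
\item[(ii)] If $d=3$, then $\Aut(S)$ is abelian.
\item[(iii)] If $d=4$, $6$, or $9$, then $J(\Aut(S))$ is at most $2$, $4$, or $3$, respectively.
\item[(iv)] If $d=8$ and $S$ is not a product of $\PP^1$ and a conic, then $J(\Aut(S))\le 8$.
\end{itemize}
For every $p$, each bound is attained over some field of characteristic~$p$.
\end{theorem}

We call a surface \emph{minimal} if it has no birational contractions to other smooth surfaces.
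Every del Pezzo surface without points is birational to a minimal one. The latter
either has Picard rank $\rho=1$, or has $\rho=2$ and degree $2$, $4$, or~$8$, see~\cite{Isk79}.

\begin{theorem}\label{theorem:Bir}
Let $S$ be a minimal del Pezzo surface of degree $d$ over a field~$\KK$ of
characteristic $p>0$, and assume that $S(\KK)=\varnothing$.
\begin{itemize}
\item[(i)] If $\rho(S)=1$ and $d=2$, $3$, $4$, $6$, or $9$, then $J(\Bir(S))$ is at most
$a(p)$, $1$, $2$, $3$, or $3$, respectively.
\item[(ii)] If $\rho(S)=2$ and $d=2$ or $4$, then $J(\Bir(S))$ is at most $b(p)$ or $4$, respectively.
\item[(iii)] If $d=8$, $p\neq 2$, and $S$ is not birational to a product of $\PP^1$ and a conic,
then~\mbox{$J(\Bir(S))\le c(p)$}.
\end{itemize}
For every $p$ (odd in case~\textup{(iii)}), each bound is attained over some field of characteristic~$p$.
\end{theorem}

The restrictions in degree $8$ cannot be dropped. In particular,
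Theorem~\ref{theorem:STV} fails in characteristic $2$ with any choice of constants.

\begin{proposition}\label{proposition:main}
For every $p$, there is a conic $C$ without points over a field of characteristic $p$
such that $\Aut(\PP^1\times C)$ is not Jordan. There is a smooth quadric surface $S$ without
points over a field of characteristic $2$ such that $\rho(S)=1$ and $\Bir(S)$ is not Jordan.
\end{proposition}

The primes $11$ and $23$ come from forms of the Klein quartic without points over $\FF_p$
(for pointless curves of genus $3$ over finite fields in general, see~\cite{HLT}).
The overall scheme of the proof of Theorem~\ref{theorem:Bir} is the usual one, which is also
followed in~\cite{STV}: regularize a finite group and go through the birational models.
Over an imperfect field some of these models are not smooth.

\smallskip
Sections~\ref{section:preliminaries} and~\ref{section:models} contain general facts about
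points, division algebras, and birational models. Section~\ref{section:conic} deals with conic bundles.
Sections~\ref{section:dP2}--\ref{section:dP8} give the bounds and the examples degree by degree,
and Section~\ref{section:results} puts them together.

\smallskip
\textbf{Notation and conventions.}
From now on all base fields have characteristic~\mbox{$p>0$}. We write $\Ks\subset\bar{\KK}$ for
the separable and the algebraic closure of $\KK$, and $\omega$ for a primitive cube root of unity.
The symbols $\mumu_n$, $\mathrm{D}_{2n}$, $\SSS_n$, $\AAA_n$ stand for the (abstract) cyclic,
dihedral, symmetric, and alternating groups; we regard $\mumu_2^2$ as dihedral.
Conics and del Pezzo surfaces are smooth. A \emph{regular del Pezzo surface} is a geometrically
integral regular projective surface with ample anticanonical class.
The index $\ind(X)$ is the greatest common divisor of the degrees of closed points of~$X$.

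\section{Preliminaries}
\label{section:preliminaries}

The index and the existence of a $\KK$-point are birational invariants of regular projective
surfaces (Lang--Nishimura), and the index divides all intersection numbers.
All $(-1)$-curves on a smooth geometrically rational surface $S$ are defined over $\Ks$,
see~\cite{Coombes}. We denote by $\Gamma$ the image of $\Gal(\Ks/\KK)$ in the automorphism
group of $\Pic(S_{\bar{\KK}})$; it commutes with the image of $\Aut(S)$.
For a del Pezzo surface of degree at most $5$, the group $\Aut(S)$ acts on
$\Pic(S_{\bar{\KK}})$ faithfully.

\begin{lemma}\label{lemma:index}
Let $S$ be a del Pezzo surface of degree $d$ without $\KK$-points.
If $d=3$, then $S$ has no points of degree $2$. If $d=4$ or $8$, then $\ind(S)$ is even.
If $d=6$, then~\mbox{$\ind(S)\in\{2,3,6\}$}. If $d=9$, then $\ind(S)=3$.
\end{lemma}

\begin{proof}
All of this is well known. If $d=3$, the line spanned by a point of degree $2$ contains a
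$\KK$-point of $S$. The case $d=4$ follows from the theorems of Amer--Brumer and Springer,
which hold in any characteristic \cite[\S\S17--18]{EKM}.
If $d=8$, then $S$ is a product of two conics or the Weil restriction of a conic from a
separable quadratic extension \cite[\S7]{SVol}, so Springer's theorem applies again.
If $d=9$, then $S$ corresponds to a division algebra of degree~$3$.

Let $d=6$. The field $\KK$ is infinite, since del Pezzo surfaces over finite fields have points.
The complement $U$ of the $(-1)$-curves is a torsor under a torus. If $S(\LL)\neq\varnothing$,
then~$S_\LL$ is rational \cite[Theorem~2.1]{VA}, so $U(\LL)\neq\varnothing$.
Hence $\ind(S)$ kills the non-trivial class of~$U$.
\end{proof}

The next lemma extends the count of fixed points in \cite[Remark~3.7]{SV} to
automorphisms of any order and with any fixed locus.

\begin{lemma}\label{lemma:Lefschetz}
Let $g$ be an automorphism of a del Pezzo surface $S$. Then $\ind(S)$ divides
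$$
\Lambda(g)=2+\operatorname{tr}\big(g\mid\Pic(S_{\bar{\KK}})\big).
$$
\end{lemma}

\begin{proof}
The intersection product of the graph of $g$ with the diagonal is a class of zero-cycles on $S$.
Its degree is $\Lambda(g)$ by the $\ell$-adic Lefschetz formula.
\end{proof}

For more precise versions of the following lemma, see~\cite{Savelyeva,Sonina1}.

\begin{lemma}\label{lemma:algebra}
Let $A$ be a central division algebra of prime degree $\ell$ over a field $\LL$.
A finite non-abelian subgroup $H\subset A^*/\LL^*$ normalizes a separable subfield
$\EE\subset A$ of degree~$\ell$. In particular, $J(A^*/\LL^*)\le\ell$.
\end{lemma}

\begin{proof}
The center of the preimage $\tilde{H}\subset A^*$ has finite index, so
$[\tilde{H},\tilde{H}]$ is finite by Schur's theorem. Its $\FF_p$-span is a finite division ring,
hence a field. This field is not contained in $\LL$, and so generates the required $\EE$.
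The kernel of $H\to\Aut(\EE/\LL)$ lies in the abelian group~$\EE^*/\LL^*$.
\end{proof}

\begin{corollary}\label{corollary:conic}
Let $C$ be a conic without points over $\LL$. A finite subgroup $H\subset\Aut(C)$ has one of
the following types.
\begin{itemize}
\item[(A)] There is a characteristic subgroup $N\cong\mumu_m$ of index at most $2$, with $m\ge 3$
prime to~$p$, and the elements of $H\setminus N$ invert $N$. A primitive $m$-th root of unity
generates a quadratic extension of $\LL$ over which $C$ has a point.
\item[(B)] One has $H\cong\mumu_2^r$, where $r\le 2$ if $p\neq 2$.
\end{itemize}
\end{corollary}

\begin{proof}
One has $\Aut(C)=A^*/\LL^*$ for a quaternion division algebra $A$.
If $H$ has exponent at most $2$, we get~(B). Otherwise $H$ normalizes a separable quadratic
subfield $\EE$: use Lemma~\ref{lemma:algebra} if $H$ is non-abelian, and take the field generated
by a lift of an element of order at least $3$ if $H$ is abelian.
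Put $N=H\cap(\EE^*/\LL^*)$. The map $x\mapsto x/\bar{x}$ embeds~$N$ into the group of roots of unity
of norm $1$ in $\EE$. The elements of $H\setminus N$ induce the conjugation on $\EE$, so they
invert $N$ and have order $2$. This gives~(A).
\end{proof}

Recall that $J(G)\le 2$ if $|G|$ divides $16$, and $J(G)\le 3$ if $|G|$ divides $12$.
We need one more classical fact.

\begin{lemma}\label{lemma:2-group}
If a finite $2$-group $G$ has an abelian subgroup of index $4$, then $J(G)\le 4$.
\end{lemma}

\begin{proof}
This subgroup lies in a subgroup $M$ of index $2$, which we may assume to be non-abelian.
Two distinct abelian subgroups of index $2$ in $M$ intersect in the center of~$M$.
So there are one or three such subgroups, and $G$ normalizes one of them.
\end{proof}

\section{Birational models}
\label{section:models}

In this section $S$ is a minimal del Pezzo surface without $\KK$-points.
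A \emph{model} of $S$ is a regular projective surface $Y$ birational to $S$ which is either a
regular del Pezzo surface with~\mbox{$\rho(Y)=1$}, or is equipped with a contraction $Y\to B$ onto
a curve such that $\rho(Y)=2$ and~$-K_Y$ is ample over $B$. In the latter case we call $Y$ a
\emph{conic bundle}.

Note that the blow up of a point on an exceptional curve $E\cong\PP^1_\LL$ of the first kind is
never a regular del Pezzo surface, because the degree of the point is at least~\mbox{$[\LL:\KK]=-K\cdot E$}.

\begin{lemma}\label{lemma:regularization}
Let $G\subset\Bir(S)$ be finite. Then either $G$ acts birationally on a model which is a conic bundle
and preserves its fibration, or $G\subset\Aut(X)$ for a regular del Pezzo surface $X$ obtained
from a model by blowing up a (possibly empty) set of closed points.
\end{lemma}

\begin{proof}
Normalize a projective model of $\KK(S)^G$ in $\KK(S)$, take the minimal resolution, and run the
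$G$-equivariant Minimal Model Program; the cone and contraction theorems hold over any field~\cite{Tanaka}.
If $E$ is an exceptional curve of the first kind, then $E\cdot g(E)$ is divisible by $E^2$.
So the curves in a contractible orbit are disjoint, and the surfaces remain regular.
We arrive at a regular del Pezzo surface or at an equivariant fibration in conics.
Now run the ordinary program, over the base of the fibration in the second case.
\end{proof}

By \cite[Theorem~3.17]{BFSZ}, any two models are joined by a chain of Sarkisov links.
There are two kinds of links. The first kind is given by a regular del Pezzo surface $Z$
with~\mbox{$\rho(Z)=2$}: each of its two extremal contractions yields a model, namely the target if the
contraction is birational, and $Z$ itself otherwise. The second kind is an elementary transformation
of a conic bundle $Y\to B$: one blows up a point so that the anticanonical class stays ample
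over $B$, and contracts the proper transform of its fiber.

We use the classification of links of the first kind only when $Z$ is smooth. In this case one can
pass to the perfect closure of $\KK$, and \cite[Theorem~2.6]{Isk96} gives the following
for a surface $Z$ without points. If $K_Z^2\in\{2,4,8\}$ and one contraction is a conic bundle,
so is the other. If $K_Z^2=6$, then one contraction is a conic bundle if and only if the other
goes to a surface of degree~$8$. If $K_Z^2=4$ and one contraction goes to a surface of degree $8$,
so does the other.

\begin{lemma}[{cf. \cite[Lemma~2.4, Remark~2.5]{STV}, \cite[Proposition~4.18]{BFSZ}}]
\label{lemma:Geiser}
Let $X$ be a regular del Pezzo surface of degree $2$ birational to $S$, with $\rho(X)\ge 2$.
Then $\Aut(X)$ contains a central involution $\beta$ acting as $-1$ on $K_X^\perp$.
If $\rho(X)=2$, then $\beta$ swaps the two extremal contractions; if $X\to Y$ is one of them and is
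birational, then $\Aut(X)\subset\mumu_2\times\Aut(Y)$.
\end{lemma}

\begin{proof}
Since $H^1(X,\mathcal{O}_X)=0$, the system $|-K_X|$ defines a finite morphism $X\to\PP^2$ of
degree~$2$, see~\cite{HW,Reid}. It is separable because $\rho(X)>1$. Let $\beta$ be its Galois involution.
For any divisor $D$, the class of $D+\beta(D)$ is a multiple of $K_X$. The rest follows.
\end{proof}

\begin{lemma}\label{lemma:models}
Let $d$ be the degree of $S$.
\begin{itemize}
\item[(i)] If $\rho(S)=1$ and $d\le 4$, then every model is isomorphic to $S$.
\item[(ii)] If $\rho(S)=2$, then every model is a smooth conic bundle with $K^2=d$.
\item[(iii)] If $\rho(S)=1$, $d=8$, and $p\neq 2$, then every model is a del Pezzo surface
of degree $8$ or a smooth conic bundle with $K^2=6$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), Lemma~\ref{lemma:index} leaves only the links with $d=4$ and $K_Z^2=2$, and
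Lemma~\ref{lemma:Geiser} applies to them.

Consider an elementary transformation of a smooth conic bundle at a point $P$ of multiplicity $m$
on the fiber over $b$. Relative ampleness gives $m\deg P<2\deg b$. So~$P$ is a smooth rational point
of the fiber, and both the old and the new fiber are projective lines over the residue field of $b$.
Thus smoothness and $K^2$ are preserved. Together with the above list, this proves~(ii).
In case (iii), a link from a surface of degree $8$ is centered at a point of degree $2$, $4$, or $6$.
In the first two cases the point is separable, so $Z$ is smooth. In the last case we use
Lemma~\ref{lemma:Geiser}.
\end{proof}

\begin{corollary}\label{corollary:rigid}
If $\rho(S)=1$ and $d\le 4$, then $J(\Bir(S))=J(\Aut(S))$.
\end{corollary}

\begin{proof}
The surface $X$ of Lemma~\ref{lemma:regularization} is $S$, or (for $d=4$) the blow up of $S$ at a
point of degree~$2$. Apply Lemma~\ref{lemma:Geiser}.
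\end{proof}

\section{Conic bundles}
\label{section:conic}

\begin{proposition}\label{proposition:conic}
Let $Y\to B$ be a smooth geometrically rational conic bundle with~\mbox{$\rho(Y)=2$} and
$n=8-K_Y^2$ degenerate geometric fibers. Assume that $Y(\KK)=\varnothing$ and that $Y$ is not
birational to a product of $\PP^1$ and a conic. Let $G\subset\Bir(Y)$ be a finite group preserving the fibration.
\begin{itemize}
\item[(i)] If $n\in\{0,2\}$ and $p\neq 2$, then $J(G)\le c(p)$.
\item[(ii)] If $n=4$, then $J(G)\le 4$.
\item[(iii)] If $n=6$, then $J(G)\le b(p)$.
\end{itemize}
\end{proposition}

\begin{proof}
The generic fiber is a conic $C$ without points over $\LL=\KK(B)$. Let $A$ be its quaternion algebra.
There is an exact sequence
$$
1\to G_F\to G\to G_B\to 1,
$$
where $G_B\subset\Aut(B)$, and $G_F\subset\Aut(C)$ has type (A) or (B) of Corollary~\ref{corollary:conic}.
In type~(B) we have $J(G)\le |G_B|$.

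The set $\Delta\subset B(\Ks)$ of the $n$ points with degenerate fibers is the locus where the class
of $A$ has a non-trivial residue, so it is $G_B$-invariant. It has no $\KK$-points, since the singular
point of the corresponding fiber would be a $\KK$-point. Therefore,
\begin{equation}\label{eq:one}
\text{no element of $G_B$ fixes exactly one point of $\Delta$.}
\end{equation}

\emph{Step 1. If $G_B$ is cyclic or dihedral and $G_F$ has type \textup{(A)}, then $J(G)\le 4$.}
Let $R\subset G$ be the preimage of a cyclic subgroup of index at most $2$ in $G_B$.
For a generator $h$ of $N$, the element $\operatorname{tr}(h)^2/\det(h)$ of $\LL$ is algebraic over $\FF_p$,
and so lies in $\KK$. Hence it is preserved under conjugation by $G$, which means that the conjugates
of $h$ are $h^{\pm1}$. The centralizer of $N$ in $R$ is normal in $G$ and has index at most $4$.
It meets $G_F$ in $N$, so it is a central extension of a cyclic group, and is abelian.

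\emph{Step 2. Suppose that $G_B$ is cyclic or dihedral, $G_F$ has type \textup{(B)}, and $p\neq 2$.
Then~\mbox{$J(G)\le 6$}, and $J(G)\le 4$ unless $3$ divides $|G_B|$ and $p\equiv 5\bmod 6$.}
With $R$ as above, the centralizer of $G_F$ in $R$ is abelian and normal in $G$. The quotient of $R$ by it
is a cyclic subgroup of $\Aut(G_F)\subset\SSS_3$. So we only need to get a contradiction when
$p=3$ or $\omega\in\KK$, and an element $g\in G$ of $3$-power order cyclically permutes the
involutions of $G_F\cong\mumu_2^2$.

Such a $g$ acts on $B$ non-trivially, and it fixes a point $b\in B(\KK)$. Indeed, if $p=3$, then
$B\cong\PP^1$ by Corollary~\ref{corollary:conic}, and $g$ acts by a unipotent matrix.
If $\omega\in\KK$, a power of $g$ acts on the tangent lines at the two fixed points of $g$ by
$\omega$ and $\omega^{-1}$, so these points are not conjugate.

Lift the three involutions to anticommuting elements $x_1,x_2,x_3\in A$. The valuations of
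$x_i^2\in\LL$ at $b$ have equal parity, because $g$ permutes the lines $\LL x_i$. Their sum is even,
because $x_1x_2x_3\in\LL$. So we can rescale $x_i$ to make all $x_i^2$ units at $b$.
Then $1,x_1,x_2,x_3$ span a $g$-invariant Azumaya algebra over $\mathcal{O}_{B,b}$, that is, they give a
birational model of $Y$ smooth over a neighborhood of $b$. Its fiber over $b$ is a conic with an action
of $\mumu_2^2$ and of an element of finite order which cyclically permutes the three involutions.
By Corollary~\ref{corollary:conic} this conic has a $\KK$-point. Then so does $Y$, a contradiction.

\emph{Step 3. The cases $n\le 4$.}
Let $p\neq 2$ and $n\le 2$. If $n=0$, then $B\not\cong\PP^1$, since otherwise the class of $A$ would come from
$\operatorname{Br}(\KK)$, and $Y$ would be birational to a product. Thus $G_B$ is cyclic or dihedral by
Corollary~\ref{corollary:conic}. If $n=2$, the same holds because $G_B$ preserves a pair of points.
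This proves~(i). If $n=4$, then $G_B\subset\SSS_4$ is a $2$-group by~\eqref{eq:one}, so it is cyclic or
dihedral. For $p=2$ it has no elements of order $4$, so $|G_B|\le 4$. This proves~(ii).

\emph{Step 4. The case $n=6$.}
Here $G_B\subset\SSS_6$ has no elements of order $5$ by~\eqref{eq:one}. An element of order $p$ has a single
fixed point on $B_{\bar{\KK}}$, so $p$-subgroups act on $\Delta$ freely. Elements of order $3$ also act
freely, as they cannot fix three points. If $p=2$, we conclude that $|G_B|$ divides~$6$, and $J(G)\le 6$ in both types.

Let $p$ be odd. If $G_B$ is cyclic or dihedral, then $J(G)\le c(p)\le b(p)$. Otherwise~$G_B$ is $\AAA_4$ or
$\SSS_4$ by Dickson's classification of finite subgroups of $\PGL_2(\bar{\KK})$, since its order is prime to
$5$ and its $p$-subgroups have order at most $3$. By Corollary~\ref{corollary:conic} we have $B\cong\PP^1$.
The orbits of $\AAA_4$ on $\PP^1$ have length $4$, $6$, or $12$, so $\Delta$ consists of the fixed points of the
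involutions of $\AAA_4$. These involutions are commutators, and hence lift to matrices in $\mathrm{SL}_2(\KK)$
with eigenvalues $\pm\sqrt{-1}$. So each point of $\Delta$ has residue field $\KK(\sqrt{-1})$.
In particular, $\sqrt{-1}\notin\KK$ and $p\equiv 3\bmod 4$.

The Galois group of $\KK\bar{\FF}_p$ over $\KK$ is procyclic, so $\KK(\sqrt{-1})$ is the only quadratic
extension of $\KK$ generated by a root of unity. If $G_F$ had type (A), the fibration would thus have a section
over $\KK(\sqrt{-1})$. The components of degenerate fibers would then be defined over this field, contrary to
$\rho(Y)=2$. Hence $G_F$ has type (B), and $J(G)\le 24$.
\end{proof}

The next two lemmas are used to construct examples.

\begin{lemma}\label{lemma:char2}
Let $p=2$, and let $Y\to B$ be a fibration whose generic fiber is a conic without points.
Suppose that a finite group $H\subset\Bir(Y)$ preserves the fibration, acts faithfully on $B$,
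and commutes with an involution of the generic fiber. Then $J(\Bir(Y))\ge |H|$.
\end{lemma}

\begin{proof}
Let $\LL$ and $A$ be as above, and lift the involution to $j\in A$. Then $\LL(j)$ is an inseparable quadratic
extension of $\LL$, and $V=\LL(j)^*/\LL^*\subset\Bir(Y)$ is a group of exponent $2$ normalized by $H$.
Let $h\in H$ be non-trivial, and write $h(j)=\lambda j$ with $\lambda\in\LL$.
The condition that $y$ and $h(y)$ are proportional over $\LL$ defines a Zariski closed subset of $\LL(j)$,
viewed as a vector space over the infinite field $\LL^h$. This subset is proper: for $y=x+j$ the condition reads
$h(x)=\lambda x$, which fails for some $x\in\LL$. So finitely many multiplicative translates of it cannot cover
$\LL(j)$, and $V^h$ has infinite index in $V$.

Choose a finite $H$-invariant subgroup $V_0\subset V$ with $[V_0:V_0^h]\ge |H|$ for all $h\neq 1$.
An abelian subgroup of $V_0\rtimes H$ either lies in $V_0$, or meets $V_0$ inside some $V_0^h$ with $h\neq 1$.
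In both cases its index is at least $|H|$.
\end{proof}

\begin{lemma}\label{lemma:Chatelet}
Let $k'/k$ be a separable quadratic extension, and let $f\in k[x]$ be a separable polynomial of degree
$n\in\{4,6\}$. Suppose that $k(\xi)\neq k$ and $k'\not\subset k(\xi)$ for each root $\xi$ of $f$.
Then over some purely transcendental extension $\KK$ of $k(t)$, the surface
\begin{equation}\label{eq:Chatelet}
\Nm_{k'/k}(u)=tf(x)
\end{equation}
is birational to a minimal del Pezzo surface of degree $8-n$ with $\rho=2$ and without points.
\end{lemma}

\begin{proof}
Let $Y_0\to\PP^1$ be the usual smooth compactification $\Nm(u)=tf(x_0,x_1)z^2$. It has $n$ degenerate
geometric fibers, and $\rho(Y_0)=2$ because $k'\not\subset k(\xi)$. Both binary forms $\Nm$ and $f$ have no
zeros over $k$, so their values have even $t$-adic valuation, and $Y_0$ has no $k(t)$-points.
These properties persist under purely transcendental extensions.
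Geometrically \eqref{eq:Chatelet} reads $uv=tf(x)$. The curve $z=0$ consists of two conjugate sections
$\Sigma_1,\Sigma_2$, and $-K_{Y_0}\sim\Sigma_1+\Sigma_2+2F$, where $F$ is a fiber.

After adjoining four variables to $k(t)$, we can choose two points $P_1,P_2$ defined over~$k'\KK$ and conjugate
over $\KK$ such that $x(P_1)$, $u(P_1)$, $x(P_2)$, $u(P_2)$ are algebraically independent over $k(t)$.
Let $Y$ be the elementary transform of $Y_0$ at this pair. Then $-K_Y\sim\Sigma_1'+\Sigma_2'$, where
$\Sigma_i'$ are the proper transforms, and $-K_Y\cdot\Sigma_i'=(8-n)/2>0$.

If $-K_Y$ is not ample, then $Y_{\bar{\KK}}$ contains an irreducible curve disjoint from both $\Sigma_i'$, of some
degree $m>0$ over $\PP^1$. Its transform $Z\subset (Y_0)_{\bar{\KK}}$ is disjoint from both $\Sigma_i$, and meets
the fiber through $P_j$ only at $P_j$. The norm of $u|_Z$ in $\bar{\KK}(x)$ has no finite zeros or poles apart
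from the roots of $f$, and takes the value $u(P_j)^m$ at $x(P_j)$. Thus
$$
\left(\frac{u(P_1)}{u(P_2)}\right)^m=\prod_{f(\xi)=0}\left(\frac{x(P_1)-\xi}{x(P_2)-\xi}\right)^{m_\xi}
$$
for some integers $m_\xi$, contrary to algebraic independence. So $Y$ is a del Pezzo surface.
It is minimal because both of its extremal contractions are conic bundles.
\end{proof}

\section{Del Pezzo surfaces of degree $2$}
\label{section:dP2}

For odd $p$, a regular del Pezzo surface of degree $2$ birational to a smooth one is given by an equation
$w^2=f(x,y,z)$, and its automorphisms act linearly on $x,y,z$. If the surface has no $\KK$-points,
neither has the quartic $f=0$.

\begin{lemma}\label{lemma:wild}
If $p$ is odd, such a surface without $\KK$-points has no automorphisms of order~$p$.
\end{lemma}

\begin{proof}
An automorphism of order $p$ acts on $\PP^2$ by a non-trivial unipotent matrix. So it acts as a non-trivial
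translation on some line defined over $\KK$. The quartic cuts out on this line an invariant divisor of degree $4$.
This divisor avoids the fixed point, which is a $\KK$-point. Hence $p$ divides $4$, which is absurd.
\end{proof}

\begin{lemma}\label{lemma:dP2}
Let $S$ be a del Pezzo surface of degree $2$ without $\KK$-points. Then $J(\Aut(S))\le a(p)$.
If $\ind(S)$ is even, then also $J(\Aut(S))\le 6$.
\end{lemma}

\begin{proof}
If $p=2$, then $\Aut(S_{\bar{\KK}})$ is abelian or isomorphic to $\mumu_2\times\SSS_3$ by
\cite[Theorem~1.1]{DM}. Let $p$ be odd. Then $\Aut(S)\cong\mumu_2\times G$, where $G$ acts faithfully on the smooth
quartic $C=\{f=0\}$. By Lemma~\ref{lemma:wild} the order of $G$ is prime to $p$, so $C_{\bar{\KK}}$ lifts to
characteristic zero together with the action of $G$, see \cite[Expos\'e~XIII]{SGA1}.
By the classification \cite[Theorem~6.5.2]{Dolgachev}, either $|G|\le 9$, or $|G|=16$, or $G$ embeds into one of the groups
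$$
\PSL_2(\FF_7),\qquad \mumu_4^2\rtimes\SSS_3,\qquad \SSS_4,\qquad \mumu_4.\AAA_4,
$$
where the last extension is central. If $|G|$ is prime to $3$, then $G$ is cyclic, or lies in
$\mumu_4^2\rtimes\mumu_2$, or has order dividing $16$. In these cases $J(G)\le 2$.

Let $g\in G$ have order $3$. If $g$ has a repeated eigenvalue, its isolated fixed point in $\PP^2$ is a $\KK$-point,
say $(0:0:1)$ in eigencoordinates. Then $f$ contains $z^4$, and semi-invariance forces $z$ to divide $f$,
which is impossible. So over $\KK(\omega)$ the element $g$ is diagonal with distinct eigenvalues.
At most one of the monomials $x^4,y^4,z^4$ occurs in $f$, so $C$ passes through a coordinate point.
Hence $\omega\notin\KK$, and $p\equiv 5\bmod 6$.

After permuting the coordinates, $f$ is a combination of $z^4$, $zx^3$, $zy^3$, $z^2xy$, and $x^2y^2$, and the
first three monomials occur since $C$ is smooth. So no diagonal involution of $\PP^2$ preserves~$C$, and
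$G$ has no elements of order $6$. Thus, if $G\subset\mumu_4.\AAA_4$, then $G$ embeds into $\AAA_4$.
Proper subgroups of $\PSL_2(\FF_7)$ lie in $\SSS_4$ or $\mumu_7\rtimes\mumu_3$. We conclude that $J(G)\le 6$
unless $G\cong\PSL_2(\FF_7)$.

Let $G\cong\PSL_2(\FF_7)$. An element $h$ of order $7$ has trace $0$ on the lattice $K_S^\perp$ of rank~$7$,
so $\Lambda(h)=3$ and $\ind(S)$ is odd. The trace of $h$ on $\langle x,y,z\rangle$ is $(-1\pm\sqrt{-7})/2$.
Since $\omega\notin\KK$, the field $\KK$ does not contain $\FF_{p^2}$, and so $\sqrt{-7}\in\FF_p$.
Therefore this irreducible representation is defined over $\FF_p$. Its invariant quartic is unique, as in
characteristic zero. Hence~$C$ comes from a smooth quartic over $\FF_p$ without $\FF_p$-points.
The Weil bound gives $p+1\le 6\sqrt{p}$, that is, $p\le 33$. Since $p\equiv 5\bmod 6$ and $-7$ is a square modulo $p$,
we get $p\in\{11,23,29\}$. For $p=29$ the eigenvectors of $h$ are defined over $\FF_p$, and $f$ vanishes on them
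because their eigenvalues are primitive $7$th roots of unity. So $p=11$ or~$23$.
\end{proof}

\begin{corollary}\label{corollary:dP2}
If in addition $S$ is minimal and $\rho(S)=2$, then $J(\Bir(S))\le b(p)$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lemma:regularization} and~\ref{lemma:models} and Proposition~\ref{proposition:conic},
it is enough to bound $J(\Aut(X))$ for a model $X$ which is a del Pezzo surface; there are no $\KK$-points to blow up.
By Lemma~\ref{lemma:Geiser}, the group $\Aut(X)$ is the product of $\langle\beta\rangle$ and a group preserving a
conic bundle. Apply Proposition~\ref{proposition:conic} once more.
\end{proof}

We now turn to sharpness.

\begin{example}\label{example:dP2}
Let $p$ be odd, and let $f=0$ be a smooth quartic without points over a field $k$. The surface $w^2=tf$ over $k(t)$
has no points, as one sees from the $t$-adic valuation. It has $\rho=1$, since $\Gamma$ contains the Geiser involution.
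Linear transformations preserving $f$ act on it.

The form $f=x^4+sx^2y^2+y^4+s'z^4$ over $k=\FF_p(s,s')$ has no zeros, because $x^4+sx^2+1$ has no roots in $\FF_p(s)$.
This gives a surface with an action of $\mathrm{D}_8$, and $J(\mathrm{D}_8)=2$.

For $p=11$ or $23$, the group $\PSL_2(\FF_7)$ has a three-dimensional irreducible representation over $k=\FF_p$.
Its invariant quartic is a form of the Klein quartic. The stabilizer of an $\FF_p$-point of this curve would act faithfully
on the tangent line, so its order would divide $\gcd(168,p-1)=2$. The orbit would then have at least
$84>p+1+6\sqrt{p}$ points. Thus the curve has no $\FF_p$-points, and we get a surface with Jordan constant $168$.
\end{example}

\begin{example}\label{example:dP2-char2}
Let $Q=x^2+xy+y^2+sz^2$, and let $S$ be given over $\FF_2(s,t)$ by
$$
w^2+Qw+tQ^2=xyz(x+y).
$$
The group $\mathrm{GL}_2(\FF_2)\cong\SSS_3$ acts on $S$ through $x,y$.
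The surface $S$ is the twist of the surface with $t=0$ by the Geiser involution and the extension
$\theta^2+\theta=t$. At a singular point of the latter surface one has $Q=xy(x+y)=0$. By symmetry we may take $y=0$.
Then $w=0$ and $xz\neq 0$, so the derivative in $y$ equals $x^2z\neq 0$. Thus $S$ is smooth, and $\rho(S)=1$ as before.
The form $Q$ is anisotropic over $\FF_2(s)$. So at a rational point of $S$ the function
$(w/Q)^2+w/Q$ would have a simple pole at $t=\infty$, which is impossible.
\end{example}

\begin{lemma}\label{lemma:S4}
Let $p\equiv 5\bmod 6$. Over suitable fields of characteristic $p$ there exist minimal del Pezzo surfaces $S$ without
points of each of the following kinds: of degree $2$ with $\SSS_4\subset\Aut(S)$, both with $\rho(S)=1$ and with $\rho(S)=2$;
of degree $8$ with $\rho(S)=1$ and $\SSS_4\subset\Bir(S)$.
\end{lemma}

\begin{proof}
Put $Q=x^2+y^2+z^2$ and $R=x^2y^2+y^2z^2+z^2x^2$. Let $X$ be the surface $w^2=t(Q^2+sR)$ over $\KK_0=\FF_p(s,t)$.
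It is smooth, since $s=-2$ gives the Fermat quartic. The group $\SSS_4$ of signed permutation matrices of
determinant $1$ acts on $X$, fixing $w$. An involution fixes a curve of genus $1$ and two points, an element of order $3$
fixes four points, and an element of order $4$ fixes two points. So their traces on
$V=K_X^\perp\otimes\QQ\subset\Pic(X_{\bar{\KK}_0})\otimes\QQ$ are $-1$, $1$, and $-1$. The character of $V$ has norm
$(49+23)/24=3$. Hence $V=V_1\oplus V_3\oplus V_3'$ is a sum of distinct absolutely irreducible representations of
dimensions $1,3,3$, and $\Gamma\subset\{\pm1\}^3$.

Let $\MM$ be the field of definition of all $(-1)$-curves. The form $Q^2+sR$ restricts to a square on the line
$x=\lambda y$ when $(s+4)(\lambda^4+1)+2(s+2)\lambda^2=0$. For such $\lambda$ one has
$$
(\lambda+\lambda^{-1})^2=\frac{4}{s+4},\qquad (\lambda-\lambda^{-1})^2=-\frac{4(s+3)}{s+4}.
$$
So $\MM$ contains $\sqrt{s+4}$, $\sqrt{-s-3}$, and $\sqrt{t}$. Thus it is generated by them, and $\Gamma=\{\pm1\}^3$.
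In particular, $\rho(X)=1$, and $\Gamma$ contains the reflection $\sigma$ in a root $\alpha$ spanning $V_1$.

Put $r=\sqrt{s+4}$, $v=\sqrt{-t(s+3)}$, and $\LL=\FF_p(r,v)\subset\MM$. Over $\LL$ the equation of $X$ can be written as
$$
w^2+(s+3)Q^2=-s(s+3)R.
$$
We claim that $X(\LL)=\varnothing$. Take a solution with $(x,y,z)$ primitive at the place $r=2$, where $s$ is a
uniformizer. Since $-3$ is not a square in $\FF_p(v)$, both $w$ and $Q$ vanish at this place, and then so does $R$.
The reductions of $x^2,y^2,z^2$ are thus the three cube roots of a non-zero element, which contradicts
$\omega\notin\FF_p(v)$. In particular, $X$ is the first of the required surfaces.

Let $\tau$ generate $\Gal(\MM/\LL)\cong\mumu_2$. It moves $\lambda$, so it does not act as the Geiser involution.
Hence there is a $(-1)$-curve $E$ with $E\cdot\tau(E)\neq 2$. As there are no $\LL$-points, $E$ and $\tau(E)$ are
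disjoint, and we can contract them. Repeating this twice, we contract three conjugate pairs $E_{2i-1},E_{2i}$ and
obtain a form of $\PP^1\times\PP^1$ which splits over $\MM$. The classes $F_1,F_2$ of its rulings are $\tau$-invariant,
since otherwise a fiber would meet its conjugate in an $\LL$-point. So the $(-1)$-eigenspace of $\tau$ has dimension $3$,
and therefore $\tau(\alpha)=\alpha$.

Over the fixed field of the stabilizer of $\alpha$ in $\Gamma$, which lies in $\LL$, the surface $X$ has Picard rank $2$
and two conic bundles, with fibers $-K_X\pm\alpha$. This is the second surface.

Finally, the $\tau$-invariant roots form a root system of rank $4$. It is irreducible, since it contains
$F_1-F_2$ and the three roots $F_2-E_{2i-1}-E_{2i}$. Its Weyl group commutes with $\tau$ and is transitive on its roots.
Applying an element of this group to the classes $E_i$, we may assume that $\alpha=F_1-F_2$.
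Then $\sigma$ preserves each $E_i$ and swaps the rulings. Contracting the six curves over
$\MM^{\langle\sigma,\tau\rangle}\subset\LL$ gives the third surface.
\end{proof}

\begin{example}\label{example:conic-4}
In Lemma~\ref{lemma:Chatelet} take $k=\FF_p(s)$, $k'=\FF_{p^2}(s)$, and
$$
f=(x_0^2+x_0x_1+x_1^2)^3-s\big(x_0x_1(x_0+x_1)\big)^2.
$$
This form is invariant under the group $\SSS_3$ permuting $x_0$, $x_1$, and $-x_0-x_1$. For a root $\xi$, the field
$k(\xi)=\FF_p(\xi)$ is an $\SSS_3$-extension of $k$, so the lemma applies. The group $\mathrm{D}_{2(p+1)}$ acts on $u$ by
conjugation and by multiplication by the elements of norm $1$ in $\FF_{p^2}$. We get a minimal surface $S$ of degree $2$
with $\rho(S)=2$ and
$$
J(\Bir(S))\ge J(\mathrm{D}_{2(p+1)}\times\SSS_3)=4.
$$
For $p=2$, Lemma~\ref{lemma:char2} gives $J(\Bir(S))\ge 6$.
\end{example}

\begin{example}\label{example:conic-24}
Let $p\equiv 3\bmod 4$. Choose $\SSS_4\subset\PGL_2(\FF_p)$, and let $f$ be a binary sextic over $\FF_p$ vanishing at the
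fixed points of the involutions of $\AAA_4$. Its roots lie in $\FF_{p^2}\setminus\FF_p$. Apply Lemma~\ref{lemma:Chatelet}
with $k'=\FF_p(y)$ and $k=\FF_p(y-y^{-1})$. The map $\nu(u)=y\bar{u}$ multiplies the norm by $-1$, and $\nu^2=-1$.
So every element of $\FF_p^*$ is the multiplier of some element of the finite group $\Theta=\langle\FF_p^*,\nu\rangle$.

Let $G$ consist of the pairs $(M,\theta)$, where $M\in\mathrm{GL}_2(\FF_p)$ lies over $\SSS_4$ and $\theta\in\Theta$, which multiply
$f$ and the norm by the same factor, modulo the pairs $(\lambda,\lambda^3)$. It acts faithfully on the surface
$\Nm(u)=tf(x_0,x_1)$ in $\PP(1,1,3,3)$, and is an extension of $\SSS_4$ by the group of order $2$ generated by
$(1,-1)=(-1,1)$. The quaternion subgroup of $\mathrm{SL}_2(\FF_p)$ over the normal subgroup $\mumu_2^2\subset\SSS_4$ is generated by
commutators of such matrices $M$, so it preserves $f$. Thus the preimage of $\mumu_2^2$ in $G$ is a quaternion group.
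Hence a normal abelian subgroup of $G$ maps trivially to $\SSS_4$, and $J(G)=24$.
\end{example}

\section{Del Pezzo surfaces of degree $3$}

\begin{lemma}\label{lemma:cubic-involution}
A (possibly singular) cubic surface $X\subset\PP^3$ without $\KK$-points is not preserved by any involution of $\PP^3$.
\end{lemma}

\begin{proof}
Let $g$ be such an involution, and let $L$ be the line through a non-fixed $\KK$-point and its image.
Then $L\cap X$ is the spectrum of a cubic field extension, so $g$ acts on it trivially.
But the fixed scheme of $g$ on $L$ has length $2$.
\end{proof}

\begin{lemma}\label{lemma:dP3}
If $S$ is a smooth cubic surface without $\KK$-points, then $\Aut(S)$ is abelian.
\end{lemma}

\begin{proof}
We have $G=\Aut(S)\subset W(\mathrm{E}_6)$. An element of order $5$ preserves exactly two lines, which would give a point
of degree at most $2$. So $G$ is a $3$-group by Lemmas~\ref{lemma:index} and~\ref{lemma:cubic-involution}.
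Suppose that it is not abelian. Since $|G|$ is odd, the complexification of the lattice $\mathrm{E}_6$ is then a sum of two
non-isomorphic conjugate irreducible representations of dimension $3$. Hence a central element $g\in G$ of order $3$
satisfies $1+g+g^2=0$ on $\mathrm{E}_6$, and the commutant of $G$ is the field $\QQ[g]$. As $-1\notin W(\mathrm{E}_6)$, we get
$\Gamma\subset\langle g\rangle$.

For every line $L$ one has $L+g(L)+g^2(L)\sim -K_S$. So the lines form nine coplanar triples, each invariant under $g$ and $\Gamma$.
A pencil contains at most three of these nine planes, because its axis meets $S_{\bar{\KK}}$, and at most three lines pass through a
point. If all eigenspaces of $g$ on $H^0(S_{\bar{\KK}},-K_S)$ had dimension at most $2$, there would be room for only six planes.
So $g$ has a three-dimensional eigenspace, and fixes a plane in $\PP^3$ pointwise. This plane meets $L$ in a point common to
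$L$, $g(L)$, and $g^2(L)$. It is a $\KK$-point, a contradiction.
\end{proof}

\begin{example}\label{example:dP3}
Let $\Phi(x,y,z,w)$ be a cubic form with indeterminate coefficients. The surface
$\Nm_{\FF_{p^3}/\FF_p}(x,y,z)+t\Phi=0$ is the generic cubic surface up to a purely transcendental extension, so it is smooth and
has $\rho=1$. The $t$-adic valuation shows that it has no points.
\end{example}

\section{Del Pezzo surfaces of degree $4$}

Over $\Ks$, a del Pezzo surface $S$ of degree $4$ is the blow up of five points $P_1,\dots,P_5$ on a conic in $\PP^2$.
Let $E_i$ be the exceptional curves, let $C_i$ be the class of lines through~$P_i$, and put $e_i=2C_i+K_S$.
The group $W(\mathrm{D}_5)=\mumu_2^4\rtimes\SSS_5$ consists of the signed permutations of the $e_i$ with an even number of
sign changes. Let $\iota_I$ change the signs of $e_i$ for $i\in I$, and let $\pi$ be the projection to $\SSS_5$.
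In any characteristic, $\Aut(S_{\Ks})$ is the preimage under $\pi$ of the group of automorphisms of the conic preserving
$\{P_1,\dots,P_5\}$, see \cite[Theorem~3.1]{DD}.

\begin{lemma}\label{lemma:dP4}
If $S(\KK)=\varnothing$, then $G=\Aut(S)$ is a $2$-group and $J(G)\le 2$.
\end{lemma}

\begin{proof}
Elements of order $3$ and $5$ have $\Lambda=5$ and $\Lambda=3$, so $G$ is a $2$-group by Lemmas~\ref{lemma:index}
and~\ref{lemma:Lefschetz}. We may assume that $\pi(G)$ fixes $P_5$. A non-trivial element of $\pi(G)$ fixes an odd number of the
points $P_i$, and at most two. So $\pi(G)$ acts freely on the other four points. If $|\pi(G)|\le 2$, we are done.

Otherwise $\pi(G)$ has order $4$ and is its own centralizer in $\SSS_5$, so it contains $\pi(\Gamma)$. If $\pi(\Gamma)$ is trivial,
then $\Gamma\subset\langle\iota_{1234}\rangle$. The involution $\iota_{1234}$ swaps $E_5$ with the proper transform of the conic, so these
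curves meet in a $\KK$-point (cf. \cite[Lemma~3.8]{SV}). Hence $\pi(\Gamma)$ contains a double transposition.
Its centralizer in $\mumu_2^4$ has order $4$ and contains $G\cap\mumu_2^4$. So $|G|\le 16$ and $J(G)\le 2$.
\end{proof}

\begin{corollary}\label{corollary:dP4}
If in addition $S$ is minimal and $\rho(S)=2$, then $J(\Bir(S))\le 4$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lemma:regularization}, \ref{lemma:models}, and~\ref{lemma:dP4} and Proposition~\ref{proposition:conic},
it remains to consider $\Aut(X)$, where $X$ is a regular del Pezzo surface obtained by blowing up a point of degree $2$ on a
model $Y$. Let $E$ be the exceptional curve, and $F$ the class of a geometric fiber of $Y$.
The Galois-invariant part of $K_X^\perp\subset\Pic(X_{\Ks})$ is an even lattice of rank $2$. It contains the orthogonal vectors
$F+K_X$ and $E-F$ of square $-2$, and hence is spanned by them. So it has four vectors of square $-4$. One of them is $E+K_X$,
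and $\beta$ changes its sign. Therefore $\Aut(X)$ has a subgroup of index at most $2$ contained in $\langle\beta\rangle\times\Aut(Y)$.
Apply Lemmas~\ref{lemma:dP4} and~\ref{lemma:2-group}.
\end{proof}

Both bounds are sharp. For an analog of the next example over $\QQ$, see \cite[Example~4.1]{STV}.

\begin{example}\label{example:dP4}
Let $\KK=\FF_p(t)$, and choose $\theta\in\FF_{p^2}\setminus\FF_p$ of trace $1$. Blow up the points $P_1,\dots,P_5$ with coordinates
$x=\theta,\,1-\theta,\,1-t,\,t,\,\infty$ on a conic isomorphic to $\PP^1$. Define $\gamma,g\in W(\mathrm{D}_5)$ by their values on $(e_1,\dots,e_5)$:
$$
\gamma\colon (e_2,-e_1,-e_3,-e_4,-e_5),\qquad g\colon (e_2,-e_1,e_4,-e_3,e_5).
$$
Twisting the blow up by a cocycle with values in $\mumu_2^4$, we obtain a surface $S$ on whose Picard group the generator of
$\Gal(\FF_{p^4}(t)/\KK)$ acts as $\gamma$. Thus $\rho(S)=1$. The permutation $\pi(g)=(12)(34)$ is induced by $x\mapsto 1-x$.
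Both $g$ and $\iota_{35}$ commute with $\gamma$, so they lie in $\Aut(S)$. They do not commute with each other.

Over $\FF_{p^2}(t)$, the surface $S$ is the twist of the split surface by $\gamma^2=\iota_{12}$. This involution preserves the pencil $|C_3|$,
whose base is identified with the conic. It sends $E_1$ to $E_2$, and $E_4$ to the line through $P_3$ and $P_5$. So in the coordinate
$u=x-t$ it acts on the base by $u\mapsto\delta/u$, where $\delta=(\theta-t)(1-\theta-t)$. A point of $S$ would give
$u\in\FF_{p^4}(t)$ whose norm to $\FF_{p^2}(t)$ is $\delta$. This is impossible, as $\delta$ has a simple zero at $t=\theta$.
\end{example}

\begin{example}\label{example:dP4-conic}
Apply Lemma~\ref{lemma:Chatelet} with $k=\FF_{p^2}(s)$ and $k'=\FF_{p^4}(s)$. For odd $p$ take $f=x^4-s^2$, and let $i=\sqrt{-1}\in k$.
The maps $(x,u)\mapsto(ix,u)$ and $(x,u)\mapsto(s/x,\,isu/x^2)$ generate a group $H$ which acts on the base as $\mathrm{D}_8$, with kernel
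of order at most $2$. It commutes with the group $\mathrm{D}_{2m}$ acting on $u$, where $m=(p^2+1)/2$. Since $m$ is odd, this dihedral
group has trivial center. So $\mathrm{D}_{2m}\times H$ acts faithfully, and its Jordan constant is at least~$4$.
For $p=2$ take $f=x^4+x+s$, and apply Lemma~\ref{lemma:char2} to the translations of $x$ by $\FF_4$.
In both cases we get a minimal surface $S$ of degree $4$ with $\rho(S)=2$ and $J(\Bir(S))=4$.
\end{example}

\section{Del Pezzo surfaces of degrees $6$ and $9$}

For a del Pezzo surface $S$ of degree $6$, the action on the hexagon of $(-1)$-curves gives an exact sequence
$$
1\to T\to\Aut(S)\to\Xi\to 1,
$$
where $\Xi\subset\SSS_3\times\mumu_2$, and $T$ lies in a torus acting freely outside the hexagon.

\begin{lemma}\label{lemma:dP6}
If $\ind(S)$ is even, then $|\Xi|$ divides $4$. If $3$ divides $\ind(S)$, then $|\Xi|$ divides $3$.
In particular, $J(\Aut(S))\le 4$ if $S(\KK)=\varnothing$.
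\end{lemma}

\begin{proof}
Elements of order $3$ in $\Xi$ have $\Lambda=3$, and elements of order $2$ have $\Lambda\in\{2,4\}$.
Apply Lemmas~\ref{lemma:index} and~\ref{lemma:Lefschetz}.
\end{proof}

We claim no novelty for the next bound, cf.~\cite{Shramov-SB,Sonina2}. A proof is included because we need it over imperfect fields.

\begin{lemma}\label{lemma:SB}
If $S$ is a del Pezzo surface of degree $9$ without $\KK$-points, then $J(\Bir(S))\le 3$.
\end{lemma}

\begin{proof}
A link from $S$ starts with the blow up $Z$ of a point of degree $r\in\{3,6\}$. The residue field of such a point is a simple extension,
so $Z_{\bar{\KK}}$ is the blow up of a curvilinear scheme and has Du Val singularities. The intersection form
$\mathrm{diag}(9,-r)$ on $\Pic(Z)\otimes\QQ$ is anisotropic, so the second contraction $Z\to Y$ is birational.
Then $Y_{\bar{\KK}}$ is normal with Du Val singularities too, and $K_Y^2\in\{6,9\}$. If $K_Y^2=6$, then $r=6$, and the forms
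$\mathrm{diag}(9,-6)$ and $\mathrm{diag}(6,-3)$ are equivalent, although their discriminants differ modulo squares.
So $Y_{\bar{\KK}}\cong\PP^2$. Thus all models are non-trivial Severi--Brauer surfaces.

For such a surface $\Aut(Y)=A^*/\KK^*$ with $A$ a division algebra, and $J(\Aut(Y))\le 3$ by Lemma~\ref{lemma:algebra}.
The stabilizer of an inseparable point of degree $3$ is abelian: it fixes a geometric point, so its preimage spans a proper subalgebra
of $A$, that is, a field.

Let $G$ and $X\to Y$ be as in Lemma~\ref{lemma:regularization}, with $X\neq Y$. If $X$ is smooth, use Lemmas~\ref{lemma:dP3}
and~\ref{lemma:dP6}. Otherwise one of the blown up points is inseparable. If $K_X^2=6$, a subgroup of index at most $2$ in $G$
descends to $Y$ and is abelian. If $K_X^2=3$, then $X$ is a cubic surface, and $|G|$ is odd by Lemma~\ref{lemma:cubic-involution}.
So either $\rho(X)=2$ and $G\subset\Aut(Y)$, or $\rho(X)=3$ and the kernel of the action of $G$ on $\Pic(X)$ is abelian of index at most~$3$.
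\end{proof}

Next we describe the models of sextic surfaces of index $2$, which need not be smooth when~\mbox{$p=2$}.

\begin{lemma}\label{lemma:dP6-models}
Let $S$ be a del Pezzo surface of degree $6$ with $\rho(S)=1$ and $\ind(S)=2$. Every model $Y$ of $S$ is a regular del Pezzo surface
of degree $6$ with $\rho(Y)=1$ and $J(\Aut(Y))\le 2$. If the blow up of a point $R\in Y$ of degree $2$ is a regular del Pezzo surface,
then the stabilizer of $R$ in $\Aut(Y)$ has order at most $2$.
\end{lemma}

\begin{proof}
On a regular del Pezzo surface of degree at least $4$ with $\chi(\mathcal{O})=1$, a class $F$ with $F^2=0$ and $-K\cdot F=2$ contains
a pencil by Riemann--Roch. This pencil is base point free. Indeed, if it had a fixed part, its moving part $M$ would have
$-K\cdot M=1$. Then $M^2$ would be odd and positive, contrary to the Hodge index theorem.

We claim that every model $Y$ is a regular del Pezzo surface of degree $6$ and Picard rank $1$, and that $\Pic(Y_{\Ks})$ contains classes
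$F_1,F_2,F_3$ with
\begin{equation}\label{eq:Fi}
F_i^2=0,\qquad F_i\cdot F_j=1\ \ (i\neq j),\qquad F_1+F_2+F_3=-K_Y.
\end{equation}
This holds for $S$. A link from such a $Y$ is centered at a point of degree $4$ or $2$. In the first case it leads to $Y$ by
Lemma~\ref{lemma:Geiser}. In the second case let $E\subset Z$ be the exceptional curve. The class $E'=-K_Z-E$ has square $-2$ and
degree $2$, so it is effective by Riemann--Roch. It is an integral curve since $\ind(Z)=2$. Thus the link contracts $E'$ onto a surface
$Y'$ of degree $6$. The classes $-K_Z-F_i$ are nef by the first paragraph, and are orthogonal to $E'$. So they descend to $Y'_{\Ks}$,
where they satisfy~\eqref{eq:Fi}. This proves the claim.

The pencils $F_1$ and $F_2$ define a birational morphism $Y_{\Ks}\to\PP^1\times\PP^1$. It is the blow up of a reduced scheme $P$ of
length $2$, and $F_3$ is the pencil of $(1,1)$-curves through $P$. Hence $Y_{\Ks}$ is a divisor of tridegree $(1,1,1)$ in $(\PP^1)^3$.
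Recall also that $R$ does not meet the exceptional curves of $Y_{\Ks}$.

Suppose that $P$ consists of two points, so that $Y$ is smooth. The group $\Gamma$ has an element of order $3$ since $\rho(Y)=1$,
and so $|\Xi|\le 2$ by Lemma~\ref{lemma:dP6}. A non-trivial element of $T$ preserving $R$ would be an involution swapping its two
geometric points. The torus consists of triples of scalars with product $1$, so this involution acts trivially on one of the three factors.
Then both points lie on one member of some $|F_i|$, and their blow up is not a del Pezzo surface. Hence the stabilizer of $R$ embeds into~$\Xi$.

Suppose that $P$ is one inseparable point with residue field $\EE$, so that $p=2$. Then $\Pic(Y_{\Ks})$ has rank $3$. The three exceptional
curves $F_i+F_j-F_k$ show that the nef cone is spanned by the $F_i$. So $\Aut(Y)$ and the Galois group permute the $F_i$, the latter
transitively. Let $T$ be the kernel of $\Aut(Y)\to\SSS_3$. By ampleness, $P$ projects to an inseparable point on each factor of
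$\PP^1\times\PP^1$. The stabilizer of that point in $\PGL_2(\Ks)$ is $\EE^*/(\Ks)^*$. It has exponent $2$, and its non-trivial elements have no
other fixed points. So $T$ has exponent $2$, and acts freely on the geometric points outside the three exceptional curves.

It remains to show that $\Aut(Y)=T$. The image of $\Aut(Y)$ in $\SSS_3$ commutes with a transitive subgroup. So if it is non-trivial,
some $g\in\Aut(Y)$ of order $3$ permutes the factors of $(\PP^1)^3$ cyclically. In suitable coordinates its fixed scheme on $Y_{\Ks}$
is the intersection with the diagonal. This is a scheme of length $3$ or a curve of degree $3$ defined over $\KK$, contrary to $\ind(Y)=2$.
\end{proof}

\begin{corollary}\label{corollary:dP6}
If $S$ is a del Pezzo surface of degree $6$ with $\rho(S)=1$ and without $\KK$-points, then $J(\Bir(S))\le 3$.
\end{corollary}

\begin{proof}
If $3$ divides $\ind(S)$, then over an extension of degree at most $2$ the surface $S$ contracts to a non-trivial Severi--Brauer surface,
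and Lemma~\ref{lemma:SB} applies. Otherwise $\ind(S)=2$. Let $X\to Y$ be as in Lemma~\ref{lemma:regularization}.
If $X=Y$, or $X$ is the blow up of a point of degree~$4$, then $J(\Aut(X))\le 2$ by Lemmas~\ref{lemma:dP6-models} and~\ref{lemma:Geiser}.
If $X$ is the blow up of one point of degree $2$, then $|\Aut(X)|\le 4$.

Let $X$ be the blow up of two points of degree $2$, with exceptional curves $E_1,E_2$. The space $K_X^\perp\subset\Pic(X)\otimes\QQ$ is spanned
by the vectors $E_i+K_X$, which have squares $-4$ and product $-2$. Its rotations of finite order form the group $\mumu_6$.
So $\Aut(X)$ acts on it through a subgroup of $\{\pm1\}\times\SSS_3$, and the kernel has order at most $2$ by Lemma~\ref{lemma:dP6-models}.
Hence $\Aut(X)=\langle\beta\rangle\times G_0$ with $|G_0|$ dividing $12$, and $J(\Aut(X))\le 3$.
\end{proof}

The following examples adapt the constructions of \cite[Examples~4.2 and~5.2]{SV}, \cite[Lemma~5.4]{STV}, and~\cite{Shramov-SB}
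to constant field extensions. In all of them $q=p^4$ and $\KK=\FF_q(t)$.

\begin{example}\label{example:CxC}
The conic $C=\{\Nm_{\FF_{q^2}/\FF_q}(u)=tz^2\}$ has no $\KK$-points and has an action of $\mathrm{D}_{2m}$, where $m=q+1>16$.
So $G=\mumu_m^2\rtimes\mathrm{D}_8$ acts on $C\times C$. An element outside $\mumu_m^2$ commutes with at most $2m$ elements of $\mumu_m^2$.
Thus an abelian subgroup not contained in $\mumu_m^2$ has order at most $16m<m^2$, and $J(G)=8$.
Let $P,\bar{P}$ be the geometric points of $C$ with $z=0$. The blow up of $(P,P)$ and $(\bar{P},\bar{P})$ is a del Pezzo surface of degree $6$
without points. It is acted on by a subgroup $\mumu_m^2\rtimes\mumu_2^2\subset G$, whose Jordan constant is $4$.
\end{example}

\begin{example}\label{example:3}
Let $\theta\in\FF_{q^2}\setminus\FF_q$. The equations
$$
\Nm_{\FF_{q^6}/\FF_{q^3}}(u)=1,\qquad \Nm_{\FF_{q^6}/\FF_{q^2}}(u)=\frac{t-\theta}{t-\theta^q}
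$$
define a torsor $U$ under a two-dimensional torus over $\KK$. The Galois group acts on its character lattice by a rotation of order $6$.
So $U$ is the complement of the hexagon in a del Pezzo surface $S$ of degree $6$ with $\rho(S)=1$. The valuation at $t=\theta$ shows that
$U(\KK)=\varnothing$, and so $S(\KK)=\varnothing$ as in Lemma~\ref{lemma:index}. Multiplication by roots of unity of order dividing $q^2-q+1$
and the automorphism $x\mapsto x^{q^2}$ of $\FF_{q^6}$ generate a non-abelian group of odd order acting on $S$. Thus $J(\Bir(S))=3$.

Similarly, the cyclic algebra $(\FF_{q^3}(t)/\KK,\,t)$ is a division algebra, and the non-abelian group $\mumu_{q^2+q+1}\rtimes\mumu_3$ of odd order
acts on its Severi--Brauer surface.
\end{example}

\section{Del Pezzo surfaces of degree $8$}
\label{section:dP8}

\begin{lemma}\label{lemma:dP8}
Let $S$ be a del Pezzo surface of degree $8$ without $\KK$-points which is not a product of $\PP^1$ and a conic. Then $J(\Aut(S))\le 8$.
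If $S$ is not the square of a conic, then~\mbox{$J(\Aut(S))\le 4$}.
\end{lemma}

\begin{proof}
Let $G\subset\Aut(S)$ be finite, and let $G_0$ be its subgroup preserving both rulings. By Corollary~\ref{corollary:conic}, a finite group of
automorphisms of a conic without points has a characteristic abelian subgroup of index at most $2$.
If $\rho(S)=1$, then $S$ is the Weil restriction of such a conic $C$, and $G_0\subset\Aut(C)$. So $J(G)\le 4$.
Otherwise $S=C_1\times C_2$, where both conics have no points. Let $N_i$ be these subgroups in the images of $G_0$ in $\Aut(C_i)$.
Then $G\cap(N_1\times N_2)$ is normal and abelian, of index at most $4[G:G_0]$. Finally, $G=G_0$ if $C_1\not\cong C_2$.
\end{proof}

\begin{corollary}\label{corollary:dP8}
If in addition $p\neq 2$ and $S$ is not birational to a product of $\PP^1$ and a conic, then $J(\Bir(S))\le c(p)$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lemma:regularization} and~\ref{lemma:models} and Proposition~\ref{proposition:conic}, we may assume that a finite group $G$ acts on
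a regular del Pezzo surface $X$ dominating a model. A model with $K^2=6$ and ample anticanonical class contracts to a surface of degree $8$.
So $X$ is a blow up of a del Pezzo surface of degree $8$ at points of even degree. It is not the square of a conic $C$, since $C\times C$ is
birational to $\PP^1\times C$. If $X$ is smooth, the bound follows from Lemmas~\ref{lemma:dP2}, \ref{lemma:dP4}, \ref{lemma:dP6},
and~\ref{lemma:dP8}, because $\ind(X)$ is even.

Otherwise $p=3$, and $X$ is the blow up of an inseparable point of degree $6$. Then $X_{\bar{\KK}}$ is a double plane $w^2=f(x,y,z)$ with exactly
two singular points. By Lemma~\ref{lemma:wild} the order of $G$ is prime to $3$. So the subgroup of $G$ fixing both singular points acts
diagonally in suitable coordinates $x,y,z,w$, and $J(G)\le 2$.
\end{proof}

\begin{example}\label{example:dP8}
Let $p$ be odd, and let $S$ be the Weil restriction to $\FF_p(t)$ of the conic $\Nm_{\FF_{p^4}/\FF_{p^2}}(u)=tz^2$. Then $\rho(S)=1$, and $S$ has no points.
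A root of unity $\zeta$ of order $p^2+1$ and the Frobenius automorphism $\phi$ of $\FF_{p^4}$ generate a group
$G=\mumu_{p^2+1}\rtimes\mumu_4$ acting on~$S$. Its order is prime to $3$, and a subgroup of index at most $2$ contains the non-commuting
elements $\zeta^2$ and $\phi^2$. So $J(G)=4$.
\end{example}

\begin{example}\label{example:non-Jordan}
Let $k$ be the union of the fields $\FF_q$ with $q=2^{3^r}$, $r\ge 0$, and put $k'=k(\omega)$. Consider the quadric $S$ given over $k(s,t)$ by
$$
\Nm_{k'/k}(u)=t(x^2+xy+sy^2).
$$
It has no points, since both binary forms are anisotropic over $k(s)$. Its Arf invariant $1+s$ is non-trivial, so $\rho(S)=1$.
The projection to $[u]\in\PP^1$ makes $S$ birational to a fibration in conics. The generic fiber has no points, since $S$ is not rational.
For each $q$ as above, $\mumu_{q+1}$ acts on $u$ by multiplication. This action is faithful on the base, and commutes with the fiberwise
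involution $(x,y)\mapsto(x+y,y)$. By Lemma~\ref{lemma:char2} we have $J(\Bir(S))\ge q+1$ for all such~$q$.
\end{example}

\section{Proof of the main results}
\label{section:results}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The bounds for $d=2,3,4,6,8,9$ are Lemmas~\ref{lemma:dP2}, \ref{lemma:dP3}, \ref{lemma:dP4}, \ref{lemma:dP6}, \ref{lemma:dP8},
and~\ref{lemma:SB}. For $d=2$ the values $2$ and $168$ are attained in Examples~\ref{example:dP2} and~\ref{example:dP2-char2},
and the value $6=J(\SSS_4)$ in Lemma~\ref{lemma:S4}. For the other degrees see Examples~\ref{example:dP3}, \ref{example:dP4},
\ref{example:CxC}, and~\ref{example:3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Bir}]
Assertion (i) follows from Theorem~\ref{theorem:main}, Corollaries~\ref{corollary:rigid} and~\ref{corollary:dP6}, and Lemma~\ref{lemma:SB}.
It is sharp by the examples of degree at most $4$ just listed, which have Picard rank $1$, and by Example~\ref{example:3}.

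Assertion (ii) is Corollaries~\ref{corollary:dP2} and~\ref{corollary:dP4}. The value $b(p)$ is attained in Example~\ref{example:conic-24} if
$p\equiv 3\bmod 4$, in Lemma~\ref{lemma:S4} if $p\equiv 5\bmod 12$, and in Example~\ref{example:conic-4} if $p=2$ or $p\equiv 1\bmod 12$.
For $d=4$ see Example~\ref{example:dP4-conic}.

Assertion (iii) is Corollary~\ref{corollary:dP8}. It is sharp, already for Picard rank $1$, by Lemma~\ref{lemma:S4} and Example~\ref{example:dP8}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:main}]
Take a conic $C$ without points over $\bar{\FF}_p(s,t)$, for instance $x^2+xy+sy^2=tz^2$. Then $\Aut(\PP^1\times C)$ contains the simple groups
$\PSL_2(\FF_{p^r})$ for all $r\ge 2$, and so is not Jordan. The second assertion is Example~\ref{example:non-Jordan}.
\end{proof}

\end{document}
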